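\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage,hyperref}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\lo}{\preccurlyeq}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\DD}{\mathscr{D}_{\I,\J;\omega}(K)}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Unconditional mean values of long Dirichlet polynomials]
{An unconditional mean value theorem for long Dirichlet polynomials
with coefficients $\tau_k$ and $\tau_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

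\begin{abstract}
Hamieh and Ng deduced from an additive divisor conjecture the Conrey--Keating formula for
the mean value of two Dirichlet polynomials of length $K>T$ whose coefficients are shifted
divisor functions of orders $k$ and $\ell$. In this article we remove the hypothesis when
$\ell=2$. We obtain the formula, with a power saving, for every $k$ and lengths up to
$T^{8/7-\e}$. For $k\le3$ we reach $T^{2-\e}$.
\end{abstract}

\maketitle

\section{Introduction}

The conjectures of Conrey and Gonek \cite{CG} for the sixth and eighth moments of
$\zeta(\frac12+it)$ on $[T,2T]$ were found by replacing $\zeta(s)^k$ with Dirichlet
polynomials of length $K>T$. For such lengths the off-diagonal terms contribute to the main
term of the mean value, and they are governed by correlations of the coefficients \cite{GG}.
Conrey and Keating \cite{CK} predicted the complete main term, and Hamieh and Ng \cite{HN}
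proved their prediction conditionally. Our purpose is to prove it unconditionally for an
infinite family of coefficients.

We use the notation of \cite{HN}. Let $\I=\{a_1,\dots,a_k\}$ and $\J=\{b_1,\dots,b_\ell\}$
be multisets of complex numbers with
\begin{equation}\label{size}
 |a_i|,|b_j|\ll 1/\log T .
\end{equation}
In intermediate steps we also assume that
\begin{equation}\label{spacing}
 |a_i-a_{i'}|,\ |b_j-b_{j'}|\gg 1/\log T\qquad(i\ne i',\ j\ne j').
\end{equation}
Put $\sigma_\I(n)=\sum_{d_1\cdots d_k=n}d_1^{-a_1}\cdots d_k^{-a_k}$, which is $\tau_k(n)$
when the shifts vanish. Fix $\varrho\in(0,\frac12)$ and a smooth function $\varphi\ge0$ equal
to $1$ on $[0,1]$ and to $0$ on $[1+\varrho,\infty)$. Let $\omega$ be smooth, with
\begin{equation}\label{omega}
 \operatorname{supp}\omega\subset[c_1T,c_2T],\qquad \omega^{(j)}\ll_j T_0^{-j}\quad(j\ge0),
 \qquad T^b\le T_0\ll T,
\end{equation}
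where $0<c_1<c_2$ and $b>0$. The mean value in question is
\[
 \DD=\int_\R\omega(t)\sum_{m\ge1}\frac{\sigma_\I(m)}{m^{1/2+it}}\varphi\Big(\frac mK\Big)
 \sum_{n\ge1}\frac{\sigma_\J(n)}{n^{1/2-it}}\varphi\Big(\frac nK\Big)\,dt .
\]
Let $\mathcal B(\I,\J)$ be the meromorphic continuation in the shifts of
$\sum_n\sigma_\I(n)\sigma_\J(n)/n$. Write $\I_s=\{a+s:a\in\I\}$ and
$\Phi_2(s)=\int_0^\infty\varphi(x)^2x^{s-1}dx$. For a small fixed $c>0$ set
\begin{align*}
 \mathcal M_0(K)&=\int_\R\frac{\omega(t)}{2\pi i}\int_{(c)}\Phi_2(s)K^s\,
 \mathcal B(\I_s,\J)\,ds\,dt,\\
 \mathcal M_1(K)&=\int_\R\frac{\omega(t)}{2\pi i}\int_{(c)}\Phi_2(s)K^s
 \sum_{\alpha\in\I,\ \beta\in\J}\Big(\frac t{2\pi}\Big)^{-\alpha-\beta-s}\\
 &\hspace{6em}\times\mathcal B\big((\I\setminus\{\alpha\})\cup\{-\beta-s\},\,
 (\J\setminus\{\beta\})_s\cup\{-\alpha\}\big)\,ds\,dt .
\end{align*}
These are the zero-swap and one-swap terms, denoted $\mathcal M_{0,\I,\J;\omega}(K)$ and
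$\mathcal M_{1,\I,\J;\omega}(K)$ in \cite{HN}. When shifts coincide, $\mathcal M_1(K)$ is
defined by continuity.

\begin{conj}[Conrey--Keating; see {\cite[Conjecture 3]{HN}}]\label{CKconj}
If $K=T^{1+\eta}$ with $0<\eta<1$, then
\[
 \DD=\mathcal M_0(K)+\mathcal M_1(K)+o(T).
\]
\end{conj}

The main theorem of \cite{HN} gives this for $\eta<1/\vartheta-1$, provided that smoothed sums
of $\sigma_\I(n)\sigma_\J(n+h)$ over $n\asymp X$ satisfy their conjectured asymptotic with
error $X^{\vartheta+\e}$. It is unconditional there only for $k=\ell=2$ and $\eta<\frac13$,
where the input comes from \cite{HY}. To state our result, put
\[
 \gamma_k=\begin{cases}\frac12,&k=2,3,\\[2pt] \frac18,&k\ge4,\end{cases}\qquad
 \eta_k=\frac{\gamma_k}{1-\gamma_k}=\begin{cases}1,&k=2,3,\\ \frac17,&k\ge4,\end{cases}\qquad
 \delta_k(\kappa)=\min\Big(\frac\kappa4,\frac1{24},\frac1{6k}\Big).
\]

\begin{thm}\label{main}
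Let $k\ge2$, $\ell=2$ and $K=T^{1+\eta}$ with $0<\eta<\eta_k$. Let
$0<\delta<\delta_k(\gamma_k-\frac\eta{1+\eta})$. There is $b<1$ such that, for large $T$ and all
$\I,\J,\omega$ satisfying \eqref{size} and \eqref{omega},
\[
 \DD=\mathcal M_0(K)+\mathcal M_1(K)+O(T^{1-\delta}).
\]
Here $b$ and the implied constant depend only on $k,\eta,\delta,\varphi$ and the constants in
\eqref{size} and \eqref{omega}.
\end{thm}

\noindent{\bf Remarks.}
\begin{enumerate}
\item No unproved hypothesis is used, the range $\eta<\frac17$ does not shrink as $k$ grows,
and \eqref{spacing} is not required. In particular the theorem applies to $\tau_k$ and $\tau_2$.
Any weight $\omega(t)=\omega_0(t/T)$ with $\omega_0\in C_c^\infty(0,\infty)$ is allowed.
\item For $k\le 3$ the whole range of Conjecture \ref{CKconj} is covered. We do not prove the
conjecture for $k\ge4$ and $\eta\ge\frac17$, nor in any range when $k,\ell\ge3$. The limit
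$\frac17$ comes from integers with four factors of equal size; see the end of
Section \ref{secII}. Selberg's eigenvalue conjecture would not enlarge the range that our
argument gives.
\end{enumerate}

Theorem \ref{main} rests on an estimate for additive divisor sums averaged smoothly over the
shift. Let $c_q(n)$ be Ramanujan's sum. As in \cite{HN}, define $g_\I$ and $G_\I$ by
\begin{equation}\label{Gdef}
 \sum_{j\ge1}\frac{\sigma_\I(jn)}{j^s}=g_\I(s,n)\prod_{a\in\I}\zeta(s+a),\qquad
 G_\I(s,q)=\sum_{d\mid q}\frac{\mu(d)d^s}{\phi(d)}\sum_{f\mid d}\frac{\mu(f)}{f^s}\,
 g_\I\Big(s,\frac{qf}d\Big).
\end{equation}
The expected value of $\sum_n\sigma_\I(n)\sigma_\J(n+h)F(n,h)$ is then
\begin{multline*}
 \mathcal P_h(F)=\sum_{i,j}\prod_{i'\ne i}\zeta(1-a_i+a_{i'})\prod_{j'\ne j}\zeta(1-b_j+b_{j'})\\
 \times\sum_{q\ge1}\frac{c_q(h)G_\I(1-a_i,q)G_\J(1-b_j,q)}{q^{2-a_i-b_j}}
 \int_{\max(0,-h)}^\infty F(x,h)x^{-a_i}(x+h)^{-b_j}\,dx .
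\end{multline*}

\begin{thm}\label{additive}
Fix $k\ge2$ and $\kappa>0$, and let $\ell=2$. Let $X\to\infty$ and
$1\le H\le X^{\gamma_k-\kappa}$, and assume \eqref{size} and \eqref{spacing} with $X$ in place
of $T$. Let $F(x,h)$ be smooth and supported on $x\asymp X$, $|h|\asymp H$, with
$X^iH^jF^{(i,j)}\ll X^{o(1)}$ for all fixed $i,j\ge0$. Then
\[
 \sum_h\sum_n\sigma_\I(n)\sigma_\J(n+h)F(n,h)=\sum_h\mathcal P_h(F)
 +O\big(X^{1-\delta_k(\kappa)+o(1)}\big).
\]
\end{thm}

The sum has about $XH$ terms, so the saving exceeds the full length of the average over $h$.
This is what Conjecture \ref{CKconj} demands.

Let us compare these results with earlier work. For $k=\ell=2$, \c{C}i\c{c}ek, Hamieh and Ng
\cite{CHN} made the main term explicit for $\eta<\frac13$, and Bettin and Conrey \cite{BC} found
the leading term for every length. That case is closely tied to the shifted fourth moment of
$\zeta$, and we include it because it costs nothing. The cases $k\ge3$, $\ell=2$ are announced as
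work in progress, with no range specified, in \cite{HN} and \cite{CHN}. The route proposed there
is through the power savings for a single shift obtained by Drappeau \cite{Dr} and Topacogullari
\cite{T1,T2}. With $\theta=\frac7{64}$, Topacogullari's exponents for smoothed sums of
$\tau_k(n)\tau_2(n+h)$ are $\frac56+\frac\theta3$ for $k=3$ and
$\max(1-\frac1{3k-2},\frac{37}{38}+\frac\theta{19})$ for $k\ge4$. If extended to shifted divisor
functions, they would give
\[
 \eta<\tfrac{25}{167}=0.149\ldots\quad(k=3),\qquad
 \eta<\min\big(\tfrac1{3k-3},\tfrac{25}{1191}\big)<0.021\quad(k\ge4),
\]
in place of our $1$ and $\frac17$. Walsh \cite{Wal} has recently obtained the leading term of
the additive divisor sum for all $k$ and $\ell$. The saving there is a small power of $\log X$,
which does not give any $\eta>0$.

Our proof opens $\sigma_\I$ and applies the Cauchy--Schwarz inequality in the manner of
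Bykovski\u{\i}--Vinogradov \cite{BV} and Topacogullari \cite{T2}, but keeps the sum over $h$ inside
the square. Averages over the shift were exploited in related problems in \cite{BBLR,DPR}, and
our separate treatment of small moduli is modelled on \cite{Dr}. The resulting sum is a
Poincar\'e series evaluated at many points for each level, and we gain the square root of the
number of points. Bounding such values through an $L^2$-norm and a count of matrices is an idea of
Duke, Friedlander and Iwaniec \cite{DFI}. Grimmelt and Merikoski \cite{GM1,GM2} developed it to
include averages over points and levels, and Proposition \ref{lattice} is a variant of their
method. The $L^2$-norm is controlled by the level-switching argument of Deshouillers--Iwaniec
\cite{DI} and Watt \cite{Wat}.

\subsection{Conventions and Notation}
We let $X\to\infty$ along a sequence, and everything not called fixed may depend on $X$. All
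positive parameters lie between fixed powers of $X$. We write $A\lo B$ for $|A|\le X^{o(1)}B$,
and use the divisor bound in this form without comment. A quantity is \emph{negligible} if it is
$O(X^{-B})$ for every fixed $B$; such terms are usually omitted. The letter $Z$ denotes a
quantity $X^{o(1)}$ whose exponent is positive and tends to zero as slowly as we need. The
notation $x\asymp N$ includes $x>0$. We write $e(x)=e^{2\pi ix}$,
$\widehat w(\xi)=\int w(x)e(-x\xi)\,dx$ and $\widetilde w(\xi)=\widehat w(-\xi)$. Finally,
$S(m,n;r)$ is the Kloosterman sum.

\section{Preliminaries}

\subsection{Flat functions}
A smooth function $F$ is \emph{flat} on a box, whose sides have the form $x_i\asymp N_i$,
$|x_i|\asymp N_i$ or $|x_i|\ll N_i$, if it is supported there and
$\prod_i(N_i\partial_{x_i})^{\nu_i}F\lo1$ for each fixed $(\nu_i)$. Families of flat functions
are understood to be uniformly flat. Integration by parts gives the following two facts.

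First, if $W$ is flat at scale $N$, then $\widehat W(\xi)$ may be cut off smoothly at
$|\xi|\ll Z/N$ with negligible error, after which $N^{-1}\widehat W$ is flat. Similarly, if $W$ is
flat on $x\asymp N$, its Mellin transform may be cut off at $|\Im s|\le Z$.

Second, variables may be \emph{separated}. Expand a flat function in a Fourier series on a
slightly larger box and truncate the series. Up to a negligible error, the function becomes a
linear combination of $X^{o(1)}$ products of flat functions of one variable, with coefficients
$\lo1$. For a family of functions, only the coefficients depend on the member of the family.

\subsection{Ramanujan sums}
We shall use
\begin{gather}
 |c_q(n)|\le(q,n),\qquad \sum_{0<|n|\le N}(q,n)\le 2N\tau_2(q),\label{gcd}\\
 \one_{m\mid n}=\frac1m\sum_{q\mid m}c_q(n),\qquad
 \frac1{\phi(q)}\sum_{z\in(\Z/q\Z)^\times}c_q(zn+h)=\frac{c_q(n)c_q(h)}{\phi(q)}.\label{ram}
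\end{gather}

\begin{lem}\label{ramlem}
Let $g=(q,v)$ and $s=q/g$. There are integers $A,y$ with $|A|\le(g,h)$ such that
$c_q(uv+h)=A\,c_s(u+y)$ for all $u\in\Z$. If $A\ne0$, then $vy\equiv h\pmod s$.
\end{lem}
\begin{proof}
By multiplicativity we may assume that $q$ is a prime power. If $s=1$, take $A=c_q(h)$. If $s>1$
and $g\nmid h$, the sum vanishes identically. If $s>1$ and $g\mid h$, it equals
$g\,c_s(uv/g+h/g)$, and $v/g$ is invertible modulo $s$.
\end{proof}

\subsection{Kloosterman fractions on lattices}
For a lattice $\Lambda\subset\Z^2$ of row vectors put
\[
 \mathcal S(\Lambda,\Psi)=\sum_{\substack{(c,d)\in\Lambda\\ c>0,\ \gcd(c,d)=1}}\ \sum_{l,n\ne0}
 e\Big(\frac{ln\bar d}c\Big)\Psi(l,n,c,d),
\]
where $d\bar d\equiv1\pmod c$. For $Y\ge1$ and $\rho>0$ let
\[
 \mathcal G(Y,\rho)=\Big\{\mat prst\in\SL(\Z):\ |p|,|t|\le Y,\ |r|\le Y\rho,\ |s|\le Y/\rho\Big\}.
\]
The following estimate is our main tool. Its proof is given in Section \ref{secS}.

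\begin{prop}\label{lattice}
Let $A,L,N,Q,\lambda\ge1$ and $C,D>0$ satisfy $LN\lo Q$ and $LN\ll CD$. For $i$ in a finite set,
let $\Lambda_i\subset\Z^2$ be a lattice of index $q_i\le Q$ containing a primitive vector, and let
$\Psi_i$ be flat on $|l|\ll L$, $|n|\ll N$, $c\asymp C$, $|d|\ll D$. Suppose that the indices are
partitioned into blocks, that $q_i$ is constant on each block, and that each value is taken on
$\lo1$ blocks. Let $\mathcal N(Y)$ be the number of triples $(i,i',\gamma)$ with $i,i'$ in the same
block, $\gamma\in\mathcal G(Y,D/C)$ and $\Lambda_i\gamma=\Lambda_{i'}$. If
$\mathcal N(Y)\lo AY(1+Y/\lambda)$ for $Y\ge1$, then
\[
 \sum_i|\mathcal S(\Lambda_i,\Psi_i)|\lo(AQCDLN)^{1/2}\Big(1+\frac{CD}{\lambda QLN}\Big)^{1/4}.
\]
\end{prop}

To check the hypothesis on $\mathcal N(Y)$ we use the next lemma.

\begin{lem}\label{count}
Let $g\ge1$ be an integer. The number of pairs $(v,\gamma)$ with $0<|v|\ll V$,
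$\gamma=\mat prst\in\mathcal G(Y,\rho)$ and $v\mid gr$ is $\lo Y^2+Y(V+\rho+V/\rho)$.
\end{lem}
\begin{proof}
If $rs\ne0$, choose $p$ and $t$. Then $rs=pt-1$ and $v\mid gr$ leave $\lo1$ possibilities.
If $rs=0$, then $p=t=\pm1$. There are $\lo Y\rho$ pairs with $r\ne0=s$, and $\ll V(1+Y/\rho)$ pairs
with $r=0$.
\end{proof}

\section{Setting up the evaluation of the mean value}

In this section we deduce Theorem \ref{main} from Theorem \ref{additive}. For $x,x+h>0$ let
\[
 F_0(x,h)=\frac{\varphi(x/K)\,\varphi((x+h)/K)}{\sqrt{x(x+h)}}\,
 \widehat\omega\Big(\frac1{2\pi}\log\frac x{x+h}\Big).
\]
Expanding the mean value and applying Mellin inversion to the diagonal terms, we get
\begin{equation}\label{expand}
 \DD=\mathcal M_0(K)+\sum_{h\ne0}\ \sum_{n>\max(0,-h)}\sigma_\I(n)\sigma_\J(n+h)F_0(n,h).
\end{equation}
The expected main terms were summed by Hamieh and Ng.

\begin{lem}[{\cite[Propositions 4.5 and 5.1]{HN}}]\label{HNlem}
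Assume \eqref{size}, \eqref{spacing} and \eqref{omega}, and let $K=T^{1+\eta}$ with $\eta>0$. Then
$\sum_{h\ne0}\mathcal P_h(F_0)=\mathcal M_1(K)+O(T^\e)$ for every $\e>0$.
\end{lem}

In \cite{HN} the shift is $r=-h$, and the left side appears with a dyadic partition of unity, which
is summed at the start of the proof of their Proposition 4.5. Neither proposition uses the additive
divisor conjecture.

\begin{proof}[Proof of Theorem \ref{main}]
If no $b<1$ were admissible, there would be a sequence of counterexamples with $T\to\infty$ and
$T_0=T^{1-o(1)}$. So it is enough to prove the estimate along such a sequence. Fix
$\kappa<\gamma_k-\frac\eta{1+\eta}$ with $\delta<\delta_k(\kappa)$.

Assume \eqref{spacing} for the moment. Decompose $F_0$ smoothly into dyadic boxes $x\asymp X\ll K$,
$|h|\asymp H\ge1$. As $\widehat\omega(\xi)$ is negligible for $|\xi|\gg Z/T$, the boxes with
$H>ZX/T$ contribute negligibly to \eqref{expand} and to $\sum_h\mathcal P_h(F_0)$. In the other
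boxes we have $X\ge T/Z$ and $H\lo X^{\eta/(1+\eta)}$. Since $\widehat\omega^{(j)}\ll T^{j+1}$, the
corresponding piece of $F_0$ is $T/X$ times a flat function. Theorem \ref{additive} evaluates each
piece with an error $\lo TX^{-\delta_k(\kappa)}\lo T^{1-\delta_k(\kappa)}$. Lemma \ref{HNlem} now
gives the theorem under \eqref{spacing}.

The function $(b_1-b_2)\prod_{i<i'}(a_i-a_{i'})\,\mathcal M_1(K)$ is holomorphic for small shifts,
and it is antisymmetric in the $a_i$ and in the $b_j$. Hence $\mathcal M_1(K)$ is holomorphic there,
and so is $\DD-\mathcal M_0(K)-\mathcal M_1(K)$. Condition \eqref{spacing} holds on the torus
$|a_i|=iB/\log T$, $|b_j|=jB/\log T$, where $B$ is a large constant. The maximum principle extends
the estimate from this torus to all shifts satisfying \eqref{size}.
\end{proof}

\section{Off-diagonal terms}

Here we prove Theorem \ref{additive}, subject to three estimates that are established later.

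\subsection{Extracting the main term}
Fix a smooth $\psi$ with $\psi(y)+\psi(1/y)=1$ and $\psi(y)=0$ for $y\ge2$. Then
\[
 \sigma_\J(n)=\sum_{m\mid n}\Upsilon(m,n),\qquad
 \Upsilon(m,y)=\psi(m^2/y)\big(m^{b_2-b_1}y^{-b_2}+m^{b_1-b_2}y^{-b_1}\big).
\]
By \eqref{ram}, $\sigma_\J(n)=\sum_qc_q(n)r_q(n)$, where $r_q(y)=\sum_{q\mid m}\Upsilon(m,y)/m$.
For $y\asymp X$ we have $r_q(y)\lo1/q$, and $r_q(y)=0$ unless $q\ll X^{1/2}$. Write
\begin{equation}\label{split}
 c_q(n+h)=\frac{c_q(n)c_q(h)}{\phi(q)}+E_q(n,h).
\end{equation}
By \eqref{gcd}, for any $R\ge1$,
\begin{equation}\label{tail}
 \sum_{n\asymp X}\sum_{|h|\asymp H}\sum_{q>R}\frac{|c_q(n)c_q(h)|}{q\phi(q)}\lo\frac{XH}R .
\end{equation}

\begin{lem}\label{mainterm}
The first term of \eqref{split} contributes $\sum_h\mathcal P_h(F)+O(X^{1-\kappa/2+o(1)})$ to the
sum in Theorem \ref{additive}.
\end{lem}
\begin{proof}
Let $R_1=X^{1/2-\kappa/2}$. By \eqref{tail} we may restrict to $q\le R_1$. The Mellin transform
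$\psi^*$ of $\psi$ is odd, and its only pole is at $0$, with residue $1$. The first half of
$r_q(y)$ is
\[
 \frac1{2\pi i}\int_{(1)}\psi^*(s)\,y^{s-b_2}q^{-1+b_2-b_1-2s}\zeta(1+b_1-b_2+2s)\,ds .
\]
Move the contour far to the left, where the integral is negligible since
$q^2/y\ll X^{-\kappa}$. The residue at $s=(b_2-b_1)/2$ is
$\psi^*(\frac{b_2-b_1}2)y^{-(b_1+b_2)/2}/2q$, and it cancels the corresponding residue from the
second half. Let $\{j,j'\}=\{1,2\}$. Since $G_\J(1-b_j,q)=q^{-b_{j'}}$ by \cite[Lemma 6.3]{HN}, the
residues at $0$ give, with negligible error,
\[
 r_q(y)=\sum_{j=1}^2\zeta(1-b_j+b_{j'})\,G_\J(1-b_j,q)\,q^{b_j-1}y^{-b_j}.
\]
Next, $c_q(n)/\phi(q)=\mu(d)/\phi(d)$ with $d=q/(q,n)$. Sorting $n$ according to $d$ and using
\eqref{Gdef}, we find that
\[
 \sum_n\frac{\sigma_\I(n)c_q(n)}{\phi(q)n^s}=q^{-s}G_\I(s,q)\prod_i\zeta(s+a_i).
\]
The Euler product of $g_\I$ shows that $G_\I(s,q)$ is holomorphic and $\ll q^\e$ for
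$\e\le\Re s\le1+o(1)$. We evaluate the sum over $n$ by Mellin inversion and move the contour to
$\Re s=\e$. The new integrals contribute $\lo HX^{2\e}$ in total. The residues give the terms
$q\le R_1$ of $\sum_h\mathcal P_h(F)$. The terms $q>R_1$ of the latter are $\lo XH/R_1$, by
\eqref{gcd} and \eqref{spacing}.
\end{proof}

\subsection{Decomposing the remainder}
In the contribution of $E_q(n,h)$ we open $\sigma_\I$ and $r_q$, insert dyadic partitions of unity
and separate the variables. It then suffices to prove that
\begin{equation}\label{goal}
 \sum_na(n)\Delta(n)\lo X^{1-\delta_k(\kappa)} .
\end{equation}
Here $a(n)=\sum_{n_1\cdots n_k=n}W_1(n_1)\cdots W_k(n_k)$, with $W_i$ flat on $n_i\asymp N_i$,
$N_1\ge\dots\ge N_k\ge1$ and $N_1\cdots N_k\asymp X$. Also
\[
 \Delta(n)=\sum_hw(h)\sum_qr_qE_q(n,h),\qquad r_q=\sum_{q\mid m}\frac{W(m)}m\lo\frac1q,
\]
with $w$ flat on $|h|\asymp H$ and $W$ flat on $m\asymp M\ll X^{1/2}$. The shifts have been
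absorbed into the weights. Poisson summation in $h$ gives
\begin{equation}\label{poisson}
 \sum_hw(h)\sum_qr_qc_q(n+h)=\sum_m\frac{W(m)}m\sum_{z\in\Z}
 \widetilde w\Big(\frac zm\Big)e\Big(\frac{zn}m\Big).
\end{equation}
The terms with a given $q$ on the left correspond to the fractions $z/m$ with reduced denominator
$q$.

\begin{prop}\label{typeI}
Let $\beta_v\lo1$ be supported on $v\asymp V$, where $N_1N_2V\asymp X$ and $1\le V\ll X^{5/12}$. Let
$H\le X^{1/2}$ and $S=\sum_{v,n_1,n_2}\beta_vW_1(n_1)W_2(n_2)\Delta(vn_1n_2)$.
\begin{enumerate}
\item[(i)] If $HV^2\ll X$, then $S\lo HX^{1/2}+X(HV^2/X)^{1/4}$.
\item[(ii)] If $V\ll X^{1/3}$ and $\beta$ is a flat function, then $S\lo HX^{1/2}+X^{23/24}$.
\end{enumerate}
\end{prop}

For the other two estimates, suppose that $H\le X^{1/8-\kappa}$ and put
\[
 R=X^{1/4-\kappa},\qquad \Delta^\sharp(n)=\sum_hw(h)\sum_{q\le R}r_qE_q(n,h),\qquad
 \Delta^\flat(n)=\sum_hw(h)\sum_{q>R}r_qc_q(n+h).
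\]

\begin{prop}\label{typeII}
Let $\alpha_u,\beta_v\lo1$ be supported on $u\asymp U$ and $v\asymp V$, where $UV\asymp X$ and
$X^{1/8}\ll V\ll X^{1/4}$. Then $\sum_{u,v}\alpha_u\beta_v\Delta^\flat(uv)\lo X^{1-\kappa/4}$.
\end{prop}

\begin{lem}\label{small}
Suppose that $k\ge4$ and that some subproduct $P$ of $N_1\cdots N_k$ satisfies
$X^{1/3}\ll P\ll X^{2/3}$. Then $\sum_na(n)\Delta^\sharp(n)\lo X^{1-1/(6k)}$.
\end{lem}

These are proved in Sections \ref{secI}, \ref{secII} and \ref{sectech} respectively.

\begin{proof}[Proof of Theorem \ref{additive}]
If $k\le3$, then \eqref{goal} follows from Proposition \ref{typeI}(ii). For $k=3$ we take
$\beta=W_3$, and for $k=2$ we take a bump function at $v=1$.

Let $k\ge4$, and write $N_i=(N_1\cdots N_k)^{\nu_i}$. If $\nu_1+\nu_2\ge\frac7{12}$, then
Proposition \ref{typeI}(i) applies with $HV^2/X\ll X^{-1/24-\kappa}$ and gives \eqref{goal}.

Suppose that $\nu_1+\nu_2<\frac7{12}$. We claim that some subsum of the $\nu_i$ lies in
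$[\frac18,\frac14]$. If not, then by adding them one at a time we see that the $\nu_i$ below
$\frac18$ have total less than $\frac18$. The others exceed $\frac14$, so there are at most three
of them. Hence $\nu_1+\nu_2>\frac23\cdot\frac78=\frac7{12}$, a contradiction. There is also a subsum
in $[\frac13,\frac23]$, namely the first partial sum that reaches $\frac13$. Thus
Proposition \ref{typeII} and Lemma \ref{small} both apply. Finally,
$\Delta-\Delta^\sharp-\Delta^\flat$ contributes $\lo XH/R\le X^{7/8}$ by \eqref{tail}. This proves
\eqref{goal}.
\end{proof}

\section{Proof of Proposition \ref{typeI}}\label{secI}

For coprime $c\ge1$ and $d$, Poisson summation gives
\begin{equation}\label{voronoi}
 \sum_{n_1,n_2}W_1(n_1)W_2(n_2)e\Big(\frac{dn_1n_2}c\Big)
 =\frac1c\sum_{l,n\in\Z}\widetilde W_1\Big(\frac lc\Big)\widehat W_2\Big(\frac nc\Big)
 e\Big(\frac{ln\bar d}c\Big).
\end{equation}
With $x,x'$ running over the units modulo $q$, we have
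\[
 E_q(n,h)=\sum_xe\Big(\frac{xh}q\Big)\bigg(e\Big(\frac{xn}q\Big)
 -\frac1{\phi(q)}\sum_{x'}e\Big(\frac{x'n}q\Big)\bigg).
\]
We apply \eqref{voronoi} to both terms, with $c=q/(q,v)$. The terms with $ln=0$ do not depend on
$d$, so they cancel. By \eqref{gcd}, the average over $x'$ of the other terms is
\[
 \frac1{c\phi(c)}\sum_{l,n\ne0}\widetilde W_1(l/c)\widehat W_2(n/c)S(ln,0;c)\lo1,
\]
and it contributes $\lo VH\ll HX^{1/2}$ to $S$. In what remains we use \eqref{poisson} and write
$(m,zv)=g\cdot(c,d)$ with $c,d$ coprime. It is enough to bound $\sum_{g\ll M}S_g$, where
\begin{equation}\label{Sg}
 S_g=\sum_v\beta_v\sum_{\substack{\gcd(c,d)=1\\ v\mid gd}}\ \sum_{l,n\ne0}
 e\Big(\frac{ln\bar d}c\Big)\frac{W(gc)}{gc^2}\,\widetilde w\Big(\frac d{vc}\Big)
 \widetilde W_1\Big(\frac lc\Big)\widehat W_2\Big(\frac nc\Big).
\end{equation}
After truncation, the weight is $HN_1N_2/(MC)$ times a flat function on the box of
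Proposition \ref{lattice} with
\[
 C=M/g,\qquad D=ZVC/H,\qquad L=ZC/N_1,\qquad N=ZC/N_2 .
\]
We may assume that $L,N\ge1$. Note that $LN\lo V$ and $LN\ll CD$. The terms with $d=0$ have $c=1$,
and they are negligible because $N_1\gg X^{1/4}$. Passing to a subsequence, we are in one of two
cases.

\medskip\noindent{\it Case 1: $H\ge VX^\e$ for a fixed $\e>0$.}
By reciprocity, $e(ln\bar d/c)=e(-ln\bar c/d)\,e(ln/cd)$. The last factor preserves flatness in $c$,
since $LN/C\lo MV/X\ll1$. As $|d|\ll CX^{-\e/2}$, Poisson summation in $c$ modulo $|d|$ leaves only
the zero frequency, which carries the factor $c_{|d|}(ln)/|d|$. Each $d$ arises from $\lo1$ values of
$v$. By \eqref{gcd},
\[
 S_g\lo\frac{HN_1N_2}{MC}\cdot CLN\lo\frac{HM}{g^2}.
\]
Hence $S\lo HX^{1/2}$.

\medskip\noindent{\it Case 2: $H\lo V$.}
Suppose that Proposition \ref{lattice} applies to $S_g$ with $\lambda=A$. Substituting the values of
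$C,D,L,N$, we obtain
\begin{equation}\label{Xi}
 S_g\lo\frac Xg\big(\Xi^{1/2}+\Xi^{1/4}\big),\qquad \Xi=\frac{HAQ}X .
\end{equation}
First take the lattices $\{(c,d):v\mid gd\}$, each $v$ forming its own block. The index is
$v/(v,g)$, so each index occurs $\lo1$ times and we may take $Q\asymp V$. If $\mat prst$ preserves
the lattice, then $v\mid gr$, since the lattice contains $(1,0)$. Lemma \ref{count} with
$\rho=ZV/H$ therefore allows $A=\lambda\lo V$. Thus $\Xi\lo HV^2/X$. This proves (i), and it proves
(ii) when $H\le X^{1/6}$.

To finish (ii), let $H>X^{1/6}$. We exchange the roles of $v$ and $z=gd/v$ in \eqref{Sg}, and restrict
to $|z|\asymp B$ with $1\le B\lo M/H$. The lattices are now $\{(c,d):z\mid gd\}$, and the weight
contains $\beta(gd/z)\widetilde w(z/gc)$. Since $\beta$ is flat, the weight is as before, with $D$
replaced by $D'=BV/g\lo D$. We still have $LN\ll CD'$, and the bound in Proposition \ref{lattice}
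increases with $D$, so \eqref{Xi} remains valid. We take $Q\asymp B+V\lo X^{1/3}$.
Lemma \ref{count} with $\rho=BV/M$ allows
\[
 A=\lambda=B+BV/M+M/V\lo X^{1/2}/H .
\]
Hence $\Xi\lo X^{-1/6}$, which proves (ii).\qed

\section{Proof of Proposition \ref{typeII}}\label{secII}

Fix a Schwartz function $\Omega\ge0$ such that $\widehat\Omega$ is supported in $[-1,1]$ and
$\Omega(u/U)\ge1$ on the support of $\alpha$. By the Cauchy--Schwarz inequality, it is enough to show
that
\begin{equation}\label{variance}
 \mathcal V:=\sum_{u\in\Z}\Omega\Big(\frac uU\Big)\Big|\sum_v\beta_v\Delta^\flat(uv)\Big|^2
 \lo UV^2X^{-\kappa/2}.
\end{equation}
By \eqref{poisson} and Poisson summation in $u$,
\begin{multline}\label{Vopen}
 \mathcal V=U\sum_{v_1,v_2}\beta_{v_1}\overline{\beta_{v_2}}\sum_{m_1,m_2}
 \frac{W(m_1)\overline{W(m_2)}}{m_1m_2}\\
 \times\sum_{z_1,z_2,j\in\Z}\widetilde w\Big(\frac{z_1}{m_1}\Big)
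 \overline{\widetilde w\Big(\frac{z_2}{m_2}\Big)}\,
 \widehat\Omega\bigg(U\Big(j+\frac{z_2v_2}{m_2}-\frac{z_1v_1}{m_1}\Big)\bigg),
\end{multline}
where both fractions $z_i/m_i$ have reduced denominator greater than $R$. Let $\mathcal V_{\rm diag}$
be the part in which the argument of $\widehat\Omega$ vanishes. In the other terms we may drop the
condition on the denominators. Indeed, if one of them is at most $R$, a non-zero argument has size
$\gg U/(RM)\gg X^\kappa$.

In these other terms write
\begin{equation}\label{cd}
 m_2\cdot(v_1,j)+z_2\cdot(0,v_2)=g\cdot(c,d),\qquad g\ge1,\quad\gcd(c,d)=1,
\end{equation}
and put $l=m_1d-z_1c\ne0$. Then $z_1/m_1=d/c-l/(cm_1)$, and the argument of $\widehat\Omega$ is
$Uv_1l/(cm_1)$. For given $l$, the variable $m_1$ runs over the class $l\bar d$ modulo $c$. By
Poisson summation, the sum over $m_1$ and $z_1$ equals
\begin{equation}\label{msum}
 \frac1c\sum_{l\ne0}\sum_{n\in\Z}e\Big(\frac{ln\bar d}c\Big)\int\frac{W(m)}m\,
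 \widetilde w\Big(\frac dc-\frac l{cm}\Big)\widehat\Omega\Big(\frac{Uv_1l}{cm}\Big)
 e\Big(-\frac{nm}c\Big)\,dm .
\end{equation}
We write $\mathcal V=\mathcal V_{\rm diag}+\mathcal V_0+\mathcal V_1$, where $\mathcal V_0$ comes from
$n=0$ and $\mathcal V_1$ from $n\ne0$. Below, $h_1$ and $h_2$ are integers with $|h_i|\asymp H$, and
$\dd=v_2h_1-v_1h_2$. The equation $\dd=0$ has $\lo VH$ solutions.

\subsection{The diagonal}
The quantity $\mathcal V_{\rm diag}$ is $U\widehat\Omega(0)$ times the mean value of the periodic
function $u\mapsto|\sum_v\beta_v\Delta^\flat(uv)|^2$. Put $g_i=(q_i,v_i)$. By Lemma \ref{ramlem}, the
mean value of $c_{q_1}(uv_1+h_1)c_{q_2}(uv_2+h_2)$ vanishes unless $q_1/g_1=q_2/g_2=s$, say. In that
case it is $A_1A_2c_s(y_1-y_2)$. If $A_1A_2\ne0$, then $v_1v_2(y_1-y_2)\equiv\dd\pmod s$. So the mean
value is at most $(v_1,h_1)g_2(s,\dd)$ in size, and also at most $g_1g_2s$.

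As $r_{q_1}r_{q_2}\lo(g_1g_2s^2)^{-1}$ and $s\ll M$, each quadruple $(v_1,v_2,h_1,h_2)$ with $\dd=0$
contributes $\lo1$ to the mean value. A quadruple with $\dd\ne0$ contributes
\[
 \lo\sum_{g_1\mid v_1}\frac{(v_1,h_1)}{g_1}\sum_{s>R/g_1}\frac{(s,\dd)}{s^2}\lo\frac{(v_1,h_1)}R .
\]
Therefore
\begin{equation}\label{Vdiag}
 \mathcal V_{\rm diag}\lo UV^2\big(H/V+H^2/R\big)\ll UV^2X^{-\kappa}.
\end{equation}

\subsection{The zero frequency}
Take $n=0$ in \eqref{msum} and recall that $c=v_1m_2/g$. We rename $gl$ as $l$ and use
$g\one_{g\mid l}=\sum_{f\mid g}c_f(l)$. Now fix $v_1,v_2,m_2$ and a factorization $v_1m_2=ff'$. As
$(z_2,j)$ runs over the pairs with $f\mid g$, the point $(\xi_1,\xi_2)=(d/c,\,z_2/m_2)$ runs over the
lattice defined by
\[
 m_2\xi_2\in\Z,\qquad v_1\xi_1-v_2\xi_2\in\Z,\qquad f'\xi_1\in\Z .
\]
Its dual $\Lambda^*$ with respect to the pairing $h_1\xi_1-h_2\xi_2$ is generated by $(0,m_2)$,
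$(v_1,v_2)$ and $(f',0)$. So $\Lambda^*\subset\Z^2$ has covolume
$\gcd(v_1m_2,f'm_2,f'v_2)\le f'(m_2,v_2)$. Poisson summation in $(\xi_1,\xi_2)$ gives
\begin{equation}\label{V0}
 \mathcal V_0\lo\frac UM\sum_{v_1,v_2,m_2}\ \sum_{ff'=v_1m_2}\frac{(m_2,v_2)}f
 \sum_{\substack{(h_1,h_2)\in\Lambda^*\\ |h_1|,|h_2|\asymp H}}\max_{m\asymp M}
 \bigg|\sum_{l\ne0}c_f(l)\,\widehat\Omega\Big(\frac{Ul}{mm_2}\Big)
 e\Big(-\frac{h_1l}{v_1mm_2}\Big)\bigg| .
\end{equation}
By inspecting the generators, we see that every $(h_1,h_2)\in\Lambda^*$ satisfies
\[
 f'\mid\dd,\qquad (m_2,v_2)\mid h_2,\qquad v_1\mid fh_1 .
\]
Since $0<|h_1|<v_1$, the last condition forces $f>1$.

Suppose that $\dd=0$. As $f>1$, the sum of $c_f(l)$ over a period vanishes. The weight in $l$ has
bounded variation, so the sum over $l$ is $\lo f$. By \eqref{gcd}, these terms contribute $\lo UVH$ to
\eqref{V0}.

Suppose that $\dd\ne0$. The sum over $l$ is $\lo M^2/U$ by \eqref{gcd}. Also $(m_2,v_2)\ll H$, and
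\[
 \frac1f=\frac{f'}{v_1m_2}\ll\frac{(v_2h_1,v_1)(\dd,m_2)}{VM}.
\]
Summing first over $m_2$ and then over $v_1$, we find a contribution $\lo MVH^3$. Hence
\begin{equation}\label{V0bound}
 \mathcal V_0\lo UV^2\big(H/V+H^3X^{-1/2}\big)\ll UV^2X^{-\kappa}.
\end{equation}

\subsection{The non-zero frequencies}
Fix $g$. For given $v_1,v_2,j$, the vector $(c,d)$ in \eqref{cd} runs over the primitive vectors with
$c>0$ in
\[
 \Lambda_{v_1,v_2,j}=\big\{\mathbf x\in\Z^2:\ g\mathbf x\in\Z\cdot(v_1,j)+\Z\cdot(0,v_2)\big\}.
\]
We have $m_2=gc/v_1$ and $z_2/m_2=(v_1d/c-j)/v_2$. The decay of the two factors $\widetilde w$ lets us
assume that $|d|/c\ll Z/H$ and $|j|\ll J:=ZV/H$. By \eqref{Vopen} and \eqref{msum}, the contribution of
$g$ to $\mathcal V_1$ is
\begin{equation}\label{V1g}
 \lo\frac{UH^2}{MC}\sum_{v_1,v_2\asymp V}\sum_{|j|\ll J}
 \big|\mathcal S(\Lambda_{v_1,v_2,j},\Psi_{v_1,v_2,j})\big| .
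\end{equation}
Here the $\Psi_{v_1,v_2,j}$ are flat on the box of Proposition \ref{lattice} with
\[
 C=\frac{MV}g,\qquad D=\frac{ZC}H,\qquad L\asymp\frac{M^2}{Ug},\qquad N=\frac{ZV}g .
\]
We may assume that $L,N\ge1$. Note that $LN\lo V^2$ and $CD/LN\asymp X/H$.

We discard the lattices that contain no primitive vector. For the others, $\gcd(v_1,v_2,j)$ divides
$g$. The index $q$ of $\Lambda_{v_1,v_2,j}$ satisfies $q\mid v_1v_2\mid qg^2$. We form blocks by fixing
$(v_1,v_2,q)$. Then each $q$ belongs to $\lo1$ blocks, and we may take $Q\asymp V^2$.

\begin{lem}\label{pairs}
For this family, $\mathcal N(Y)\lo V^3H^{-1}\,Y\big(1+Y/(VH)\big)$.
\end{lem}
\begin{proof}
Suppose that $\gamma=\mat prst\in\mathcal G(Y,Z/H)$ carries $\Lambda_{v_1,v_2,j}$ to
$\Lambda_{v_1,v_2,j'}$. The first lattice contains $(0,v_2)$ and $(v_1,j)$. Every vector $(x_1,x_2)$
of the second satisfies $v_1\mid gx_1$ and $v_2\mid g(v_1x_2-j'x_1)$. Hence $v_1$ divides $gv_2s$ and
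$gjs$, and so
\[
 v_1\mid g^2s,\qquad v_2\mid gE,\qquad\text{where }E=v_1(v_1r+jt)-j'(v_1p+js).
\]
By Lemma \ref{count}, applied to the transpose of $\gamma$, there are $\lo Y^2+YV$ pairs
$(v_1,\gamma)$. If $E\ne0$, then $v_1,\gamma,j,j'$ leave $\lo1$ choices for $v_2$. These terms
therefore number $\lo J^2(Y^2+YV)$, which is acceptable.

If $E=0$, there are $O(V)$ choices for $v_2$, and we must show that there are $\lo YV^2/H$ choices for
$(v_1,\gamma,j,j')$. From $pt-rs=1$ we obtain the identity
\[
 (v_1t-j's)(v_1p+js)=sE+v_1^2=v_1^2 .
\]
If $s\ne0$, choose $s$ in $O(YH)$ ways. Then choose $v_1\mid g^2s$ and the two factors of $v_1^2$ in
$\lo1$ ways, and $j,j'$ in $O(J^2)$ ways. These determine $p$, $t$ and $r$, so there are
$\lo YHJ^2\lo YV^2/H$ choices. If $s=0$, then $p=t=\pm1$, and $v_1,j,r$ determine $j'$. This gives
$\lo VJ(1+Y/H)\lo YV^2/H$ choices.
\end{proof}

We apply Proposition \ref{lattice} with $A=V^3/H$ and $\lambda=VH$. Put $\Xi=H^2V^3/X$. Then
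\eqref{V1g} is
\[
 \lo\frac{UH^2}{MC}\Big(\frac{V^5}H\cdot\frac{C^2}H\cdot\frac{M^2V}{Ug^2}\Big)^{1/2}
 \big(1+\Xi^{-1}\big)^{1/4}\ll\frac{UV^2}g\big(\Xi^{1/2}+\Xi^{1/4}\big).
\]
Since $\Xi\ll X^{-2\kappa}$, summing over $g$ gives $\mathcal V_1\lo UV^2X^{-\kappa/2}$. Together with
\eqref{Vdiag} and \eqref{V0bound}, this proves \eqref{variance}.\qed

\medskip
When $N_1=\dots=N_4=X^{1/4}$, Proposition \ref{typeI} does not apply, and the smallest useful factor
is $V=X^{1/4}$. The condition $\Xi<1$ then reads $H<X^{1/8}$. This is the source of the restriction
$\eta<\frac17$.

\section{The sums $\mathcal S(\Lambda,\Psi)$}\label{secS}

In this section we prove Proposition \ref{lattice}. Define
\[
 \mathcal K_q(\Theta)=\sum_{\substack{r\ge1\\ q\mid r}}\frac1r\sum_{l,n,l',n'\ge1}
 S(ln,l'n';r)\,\Theta(l,n,l',n',r).
\]
Automorphic forms enter only through the following lemma, which is of the same type as Watt's
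estimates in \cite{Wat}. We give a proof in Section \ref{sectech}.

\begin{lem}\label{kloost}
Let $L,N,Q,Y\gg1$, and let $\Theta_q$ be flat on $l,l'\asymp L$, $n,n'\asymp N$, $r\asymp LNY$. Then
\[
 \sum_{q\le Q}|\mathcal K_q(\Theta_q)|\lo LN\big(Q+LN+(QY)^{1/2}\big).
\]
\end{lem}

On the part $c>0$ of $G=\SL(\R)$ we use the coordinates $(x,c,d)$, where $\g=\mat abcd$ and $x=a/c$.
Haar measure is Lebesgue measure in these coordinates. Let $\mathcal F(C_0)$ be the class of functions
$\Psi$ that are flat on $l\asymp L$, $n\asymp N$, $c\asymp C_0$, $|d|\ll C_0$. For such $\Psi$ put
\[
 \Phi_\Psi(\g)=\sum_{l,n}e(lnx)\Psi(l,n,c,d),\qquad
 P_{q,\Psi}(\g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(q)}\Phi_\Psi(\gamma\g),
\]
where $\Gamma_\infty=\mat1\Z01$ and $\Phi_\Psi=0$ for $c\le0$. The function $P_{q,\Psi}$ is smooth and
compactly supported on $\Gamma_0(q)\backslash G$.

\begin{lem}\label{norm}
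If $LN\lo Q$, $LN\ll C_0^2$ and $\Psi\in\mathcal F(C_0)$, then
\[
 \sum_{q\le Q}\int_{\Gamma_0(q)\backslash G}|P_{q,\Psi}|^2\lo
 C_0^2LNQ\Big(1+\frac{C_0^2}{QLN}\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
By unfolding, the integral is
$\sum_\gamma\int_{\Gamma_\infty\backslash G}\Phi_\Psi(\gamma\g)\overline{\Phi_\Psi(\g)}\,d\g$. Let
$(r,y)$ be the bottom row of $\gamma$. If $r=0$, only $y=1$ contributes. The integral over $x$ then
forces $ln=l'n'$, and we get $\lo C_0^2LN$ for each $q$.

If $r\ne0$, the coordinates $(x',c',d')$ of $\gamma\g$ satisfy
\[
 x=-\frac yr+\frac{c'}{rc},\qquad x'\equiv\frac{\bar y}r-\frac c{rc'}\pmod1,\qquad
 d'=\frac{c'd-r}c .
\]
Summing over $y$ in a class modulo $r$ extends the $x$-integral to $\R$. We then replace $x$ by the
variable $c'$. The terms with $r\ne0$ become the integral over $c,c'\asymp C_0$, $|d|\ll C_0$ of
\[
 \frac1c\sum_{\substack{r\ne0\\ q\mid r}}\frac1{|r|}\sum_{l,n,l',n'}S(ln,l'n';|r|)\,
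 e\Big(-\frac{l'n'c}{rc'}-\frac{lnc'}{rc}\Big)\Psi\Big(l',n',c',\frac{c'd-r}c\Big)
 \overline{\Psi(l,n,c,d)} .
\]
The integral of $1/c$ over this region is $O(C_0^2)$, and only $|r|\ll C_0^2$ occur. Fix $c,c',d$ and
split the sum over $r$ smoothly into dyadic ranges.

In a range $|r|\asymp LNY$ with $Y\ge1$, the weight is flat and $Y\ll C_0^2/LN$. After summing over $q$,
Lemma \ref{kloost} bounds this range by $X^{o(1)}LNQ(1+C_0^2/QLN)^{1/2}$.

If $|r|\ll LN$, note that the weight is a function of $(l,n)$ times a function of $(l',n')$. Open the
Kloosterman sum, and use the Cauchy--Schwarz inequality and orthogonality modulo $r$. The sum over
$l,n,l',n'$ is then $\lo(|r|+LN)LN$. Summing over $r$ and $q\mid r$ gives $\lo(LN)^2\lo LNQ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lattice}]
The claimed bound increases with $L$ and $N$. By a dyadic partition, changes of sign and complex
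conjugation, we may therefore assume that $l\asymp L$ and $n\asymp N$. We may also assume that
$\lambda\ll CD/LN$, since lowering $\lambda$ to this size weakens the hypothesis and changes the
conclusion by a bounded factor. Put $C_0=(CD/\lambda)^{1/2}$, so that $LN\ll C_0^2$.

Since $\Lambda_i$ contains a primitive vector, $\Lambda_i=(q_i\Z\times\Z)\sigma_i$ for some
$\sigma_i\in\SL(\Z)$. Its primitive vectors are the bottom rows of the matrices in
$\Gamma_0(q_i)\sigma_i$, and such a matrix has $a\equiv\bar d\pmod c$. Right multiplication by an upper
triangular matrix does not change $x$. So, with
$\mathsf a=\operatorname{diag}(\sqrt{D/C},\sqrt{C/D})$, we have
\[
 \mathcal S(\Lambda_i,\Psi_i)=P_{q_i,\Psi_i'}(\sigma_i\mathsf a)\qquad
 \text{for some }\Psi_i'\in\mathcal F(\sqrt{CD}).
\]

Next we cut the $(c,d)$-plane into narrow sectors. Fix $\psi\in C_c^\infty(\R)$ with
$\sum_{\nu\in\Z}\psi(y+\nu)=1$, and put
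\[
 \mathsf b_\nu=\lambda^{-1/2}\begin{pmatrix}1&\nu\\0&\lambda\end{pmatrix},\qquad
 \Psi_{i,\nu}(l,n,c,d)=\psi(d/c)\,\Psi_i'\big(l,n,\lambda^{1/2}c,\lambda^{-1/2}(d-\nu c)\big).
\]
Then $\Psi_{i,\nu}$ vanishes unless $|\nu|\ll\lambda$, and it lies in $\mathcal F(C_0)$. Since
$\Phi_{\Psi_{i,\nu}}(\g\mathsf b_\nu)=\psi(\nu+\lambda d/c)\Phi_{\Psi'_i}(\g)$, we obtain
\[
 \mathcal S(\Lambda_i,\Psi_i)=\sum_{|\nu|\ll\lambda}P_{q_i,\Psi_{i,\nu}}(\g_{i,\nu}),\qquad
 \g_{i,\nu}=\sigma_i\mathsf a\mathsf b_\nu .
\]
After separating variables, it suffices to bound $\sum_{i,\nu}|P_{q_i,\Psi}(\g_{i,\nu})|$ for a single
$\Psi\in\mathcal F(C_0)$.

The left-invariant vector fields on $G$ are spanned by $c\partial_d$, $c\partial_c-d\partial_d$ and
$d\partial_c-c^{-2}\partial_x$. As $LN\ll C_0^2$, each sends $P_{q,\Psi}$ to $P_{q,\Psi^*}$ for some
$\Psi^*\in\mathcal F(C_0)$ independent of $q$. Let $\mathcal U$ be a fixed compact neighbourhood of the
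identity. By Sobolev's inequality, it is enough to bound
\begin{equation}\label{sobolev}
 \sum_{i,\nu}\int_{\g_{i,\nu}\mathcal U}|P_{q_i,\Psi}(\g)|\,d\g\qquad(\Psi\in\mathcal F(C_0)).
\end{equation}
A block of index $q$ contributes $\int_{\Gamma_0(q)\backslash G}|P_{q,\Psi}|\,\mathfrak m$, where
$\mathfrak m(\g)$ counts the triples $(i,\nu,\gamma_0)$ with $i$ in the block,
$\gamma_0\in\Gamma_0(q)$ and $\gamma_0\g\in\g_{i,\nu}\mathcal U$. The sum of $\int\mathfrak m^2$ over all
blocks is $O(\mathcal R)$, where $\mathcal R$ counts the tuples $(i,i',\gamma_0,\nu,\nu')$ with $i,i'$ in
the same block and $\g_{i,\nu}^{-1}\gamma_0\g_{i',\nu'}\in\mathcal U\mathcal U^{-1}$. By the
Cauchy--Schwarz inequality and Lemma \ref{norm}, the sum \eqref{sobolev} is
\[
 \lo\Big(\frac{\mathcal R}\lambda\,QCDLN\Big)^{1/2}\Big(1+\frac{CD}{\lambda QLN}\Big)^{1/4}.
\]

It remains to show that $\mathcal R\lo A\lambda$. Put $\gamma=\sigma_i^{-1}\gamma_0\sigma_{i'}$, so that
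$\Lambda_i\gamma=\Lambda_{i'}$, and write $\mathsf a^{-1}\gamma\mathsf a=\mat abcd$. Since
$\mat abcd\mathsf b_{\nu'}$ lies in $\mathsf b_\nu\,\mathcal U\mathcal U^{-1}$, its entries are
$O(\lambda^{1/2})$. That is,
\[
 a,\quad c,\quad a\nu'+b\lambda,\quad c\nu'+d\lambda\ \ll\ \lambda .
\]
Let $Y=1+|a|+|c|\ll\lambda$. Then $b,d\ll Y$, so $\gamma\in\mathcal G(O(Y),D/C)$. For given $\gamma$,
there are $O(\lambda/Y)$ possibilities for $\nu'$. Each leaves $O(1)$ possibilities for $\nu$, because
$\mathsf b_{\nu_1}^{-1}\mathsf b_{\nu_2}=\mat1{\nu_2-\nu_1}01$. Summing over dyadic $Y\ll\lambda$, we get
$\mathcal R\ll\sum_Y(\lambda/Y)\,\mathcal N(O(Y))\lo A\lambda$.
\end{proof}

\section{Technical lemmas}\label{sectech}

It remains to prove Lemma \ref{kloost} and Lemma \ref{small}.

\subsection{Facts about Maass forms}
Let $\mathcal E(q)$ be an orthonormal basis, with respect to $y^{-2}dx\,dy$, of the exceptional Maass
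cusp forms for $\Gamma_0(q)$. An element $u$ has eigenvalue $\frac14-\theta_u^2$ and expansion
$\sqrt y\sum_{n\ne0}\rho_u(n)K_{\theta_u}(2\pi|n|y)e(nx)$. The letter $f$ now denotes an exceptional
newform with trivial character, level $q_f$ and Hecke eigenvalues $\lambda_f(n)$. We use only the weak
bounds $0<\theta_u\le\frac14$ and $|\lambda_f(p)|\le2p^{1/4}$, which are contained in \cite{KS}, and the
following two facts.

\smallskip\noindent(a) Let $\psi$ be flat on $x\asymp1/Y$ with $Y\gg1$, and let $\alpha_m,\beta_m$ be
supported on $m\asymp N$. For an absolute constant $c_0\ne0$,
\begin{multline}\label{kuz}
 \sum_{m,n}\overline{\alpha_m}\beta_n\sum_{q\mid r}\frac{S(m,n;r)}r\,
 \psi\Big(\frac{4\pi\sqrt{mn}}r\Big)\\
 =c_0\sum_{u\in\mathcal E(q)}\check\psi(\theta_u)\overline{\sum_m\alpha_m\rho_u(m)}
 \sum_n\beta_n\rho_u(n)+O\Big(X^{o(1)}\Big(1+\frac Nq\Big)\|\alpha\|_2\|\beta\|_2\Big),
\end{multline}
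where $\check\psi(\theta)=(\sin2\pi\theta)^{-1}\int(J_{-2\theta}(x)-J_{2\theta}(x))\psi(x)\,dx/x$. This is
the Kuznetsov formula \cite[Theorem 1]{DI}, with the rest of the spectrum estimated by the large sieve
\cite[Theorem 2]{DI}. The Bessel transforms there are $\lo(1+|t|)^{-5/2}$ at spectral parameter or weight
$t$, by \cite[Lemma 7.1]{DI}.

The power series of $J_\nu$ gives $-\partial_\nu J_\nu(x)\asymp x^\nu\log(1/x)$ for $|\nu|\le\frac12$ and
small $x$. Hence $J_{-2\theta}(x)-J_{2\theta}(x)\asymp x^{-2\theta}-x^{2\theta}$ for small $x$, while for
$x\asymp1$ this difference is $O(\theta)$. It follows that $\check\psi(\theta)\lo Y^{2\theta}$. Moreover,
for a fixed non-zero $\psi_0\ge0$ in $C_c^\infty(1,2)$ and a large constant $Y_0$,
\begin{equation}\label{lower}
 \check\psi(\theta)\gg Y^{2\theta}\qquad\text{if }\psi(x)=\psi_0(Yx)\text{ and }Y\ge Y_0 .
\end{equation}

\smallskip\noindent(b) By \cite[Section 5]{BM}, the basis $\mathcal E(q)$ can be chosen to consist of
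$\tau_2(q/q_f)$ forms $u$ for each $f$ with $q_f\mid q$, such that $\theta_u=\theta_f$ and
\begin{equation}\label{basis}
 \rho_u(n)=\sum_{d\mid(n,\,q/q_f)}\xi_u(d)\,d^{1/2}\lambda_f(n/d)\quad(n\ge1),\qquad
 \xi_u(d)\lo q^{-1/2}.
\end{equation}
If $q=q_f$, then $|\xi_u(1)|=q^{-1/2}X^{o(1)}$. These estimates incorporate the bounds of
Hoffstein--Lockhart \cite{HL} and Iwaniec \cite{Iw} for the first coefficient of a newform.

\subsection{Proof of Lemma \ref{kloost}}
Put
\[
 \mathfrak M(Q,Y)=\max_{|t|\le Z}\sum_{q_f\le Q}\frac{Y^{2\theta_f}}{q_f}\,
 \big|L(\tfrac12+it,f)\big|^4 .
\]
Since $\theta_f\le\frac14$, we have $\mathfrak M(Q,Y)\le(1+Y/Q)^{1/2}\mathfrak M(Q,Q)$. So
Lemma \ref{kloost} follows from the next two lemmas.

\begin{lem}\label{toM}
In the setting of Lemma \ref{kloost},
$\sum_{q\le Q}|\mathcal K_q(\Theta_q)|\lo LN\big(Q+LN+\mathfrak M(Q,Y)\big)$.
\end{lem}
\begin{proof}
Replace $r$ by the variable $4\pi\sqrt{lnl'n'}/r\asymp1/Y$, separate variables and apply \eqref{kuz}. The
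error terms give $\lo LN(Q+LN)$. We are left with sums of the form
\begin{equation}\label{exc}
 \sum_{q\le Q}\sum_{u\in\mathcal E(q)}Y^{2\theta_u}\Big|\sum_{l,n}\rho_u(ln)W_1(l)W_2(n)\Big|^2,
\end{equation}
where $W_1$ and $W_2$ are flat on $l\asymp L$ and $n\asymp N$. Sorting by $d_1=(d,l)$ and using the Hecke
relations, we get
\begin{multline*}
 \sum_{d\mid ln}\lambda_f(ln/d)W_1(l)W_2(n)\\
 =\sum_{d_1d_2=d}\ \sum_{(g,d_2q_f)=1}\mu(g)\sum_{(l,d_2)=1}\lambda_f(l)W_1(d_1gl)
 \sum_n\lambda_f(n)W_2(d_2gn).
\end{multline*}
Let $I_f=\int_{-Z}^Z|L(\frac12+it,f)|\,dt$. By Mellin inversion on the critical line, the last two sums
are $\lo(L/d_1g)^{1/2}I_f$ and $\lo(N/d_2g)^{1/2}I_f$. So the whole expression is
$\lo(LN/d)^{1/2}I_f^2$. By \eqref{basis}, the square in \eqref{exc} is $\lo LNI_f^4/q$. We sum over the
multiples $q$ of $q_f$ and apply H\"older's inequality to $I_f$. This shows that \eqref{exc} is
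$\lo LN\,\mathfrak M(Q,Y)$.
\end{proof}

\begin{lem}\label{fourth}
For $Q\ge1$ we have $\mathfrak M(Q,Q)\lo Q$.
\end{lem}
\begin{proof}
Call a fixed number $\mu$ admissible if $\mathfrak M(Q,Q)\lo Q^\mu$ for every choice of $Q$ and $Z$.
There are $\lo q$ exceptional forms of level $q$, so $\mu=3$ is admissible by the convexity bound. We show
that if $\mu>1$ is admissible, then so is $\mu'=1+\frac12(1-1/\mu)$. Since $\mu'-1\le\frac12(\mu-1)$,
iteration then proves the lemma.

Let $Y=Y_0Q^{1/\mu}$, and write $\sum'$ for a sum over the newforms with $Q/2<q_f\le Q$. It suffices to
prove that
\begin{equation}\label{claim}
 {\sum_f}'\ \frac{Y^{2\theta_f}}{q_f}\,\big|L(\tfrac12+it,f)\big|^4\lo Q\qquad(t\lo1).
\end{equation}
Indeed, replacing $Y^{2\theta_f}$ by $Q^{2\theta_f}$ costs at most $Q^{\mu'-1}$. A lower dyadic range
$q_f\asymp Q_1$ then contributes $\lo(Q/Q_1)^{1/2}Q_1^{\mu'}$ to $\mathfrak M(Q,Q)$.

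Apply the approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK}, and separate
variables. In \eqref{claim} we may then replace the $L$-value by $N_0^{-1/2}\sum_n\lambda_f(n)W_0(n)$,
where $W_0$ is independent of $f$ and flat on $n\asymp N_0\lo Q^{1/2}$. By the Hecke relations and the
Cauchy--Schwarz inequality,
\[
 \Big|\sum_n\lambda_f(n)W_0(n)\Big|^4\lo\sum_{g\ll N_0}g\,
 \Big|\sum_{l,n}\lambda_f(ln)W_0(gl)W_0(gn)\Big|^2 .
\]
So it is enough to show, for $W$ flat on $n\asymp N$ with $1\ll N\lo Q^{1/2}$, that
\[
 \Sigma:={\sum_f}'\ \frac{Y^{2\theta_f}}{q_f}\Big|\sum_{l,n}\lambda_f(ln)W(l)W(n)\Big|^2\lo N^2Q .
\]
Fix $\psi_1\ge0$ in $C_c^\infty(0,\infty)$ with $\psi_1\ge1$ on $[\frac12,1]$, and put
\[
 \Theta=\overline{W(l)W(n)}\,W(l')W(n')\,\psi_0\big(4\pi Y\sqrt{lnl'n'}/r\big).
\]
By (b), \eqref{lower}, positivity and \eqref{kuz},
\[
 \Sigma\lo\Big|\sum_q\psi_1(q/Q)\,\mathcal K_q(\Theta)\Big|+N^2Q .
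\]
Write the modulus as $r=qs$ and regard $s$ as the level. The sum over $q$ becomes
$\sum_{s\le S}\mathcal K_s(\Theta_s)$, where $\Theta_s=\psi_1(r/sQ)\,\Theta$ is flat. As
$s\ll N^2Y/Q$, we may take $Y\le S\lo Y$. By Lemma \ref{toM} and the admissibility of $\mu$, this sum is
\[
 \lo N^2\big(S+N^2+\mathfrak M(S,S)\big)\lo N^2(Q+Y^\mu)\ll N^2Q .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{small}}
We have $c_q(n+h)=\sum_{m\mid q}m\mu(q/m)\one_{m\mid n+h}$ and
\[
 \one_{m\mid n+h}=\sum_{\substack{gd=m\\ g\mid n,\ g\mid h}}\frac1{\phi(d)}
 \sum_{\chi\bmod d}\chi(n/g)\,\overline\chi(-h/g).
\]
The average in \eqref{ram} retains exactly the principal characters. So $E_q(n,h)$ is the contribution of
the non-principal ones. Let $\chi$ have conductor $r>1$, and write $d=rs$. The sum over $h$ is
$\lo\min(H/g,r^{1/2})$, by the P\'olya--Vinogradov inequality and partial summation. Since $r_q\lo1/q$, we
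get
\begin{equation}\label{chars}
 \sum_na(n)\Delta^\sharp(n)\lo\sum_{g\ll H}\sum_{s\le R}\frac1s\sum_{1<r\le R}
 \frac{\min(H/g,r^{1/2})}r\sum_{\substack{\chi\bmod r\\ \text{primitive}}}
 \Big|\sum_{(n,s)=1}a(gn)\chi(n)\Big| .
\end{equation}
Sorting the factorizations $gn=n_1\cdots n_k$ by $g_i=(n_i,\,g/(g_1\cdots g_{i-1}))$, we write the last
sum as
\[
 \sum_{g_1\cdots g_k=g}\ \prod_{i=1}^k\ \sum_{(n,\,sg_{i+1}\cdots g_k)=1}W_i(g_in)\chi(n).
\]

Put $R_0=X^{1/(3k)}$. For $r\le R_0$, we apply the P\'olya--Vinogradov inequality to the longest factor,
which has length $\gg(X/g)^{1/k}\gg X^{7/(8k)}$, and bound the others trivially. These $r$ contribute
$\lo R_0^2X^{1-7/(8k)}\le X^{1-1/(6k)}$ to \eqref{chars}.

For $r\asymp R_2$ with $R_0\le R_2\le R$, we group the factors into two sums of length $\ll X^{2/3}$, as the
hypothesis allows. By the Cauchy--Schwarz inequality and the large sieve \cite[Theorem 7.13]{IK}, the sum
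of the absolute values over $r\asymp R_2$ and primitive $\chi$ is
\[
 \lo X/g+R_2X^{5/6}+R_2^2X^{1/2}.
\]
This range therefore contributes $\lo XR_0^{-1/2}+HX^{5/6}+HRX^{1/2}$ to \eqref{chars}. As $H\le X^{1/8}$,
$R\le X^{1/4}$ and $k\ge4$, this is $\ll X^{1-1/(6k)}$.\qed

\begin{thebibliography}{BBLR}

\bibitem[BBLR]{BBLR} S. Bettin, H. M. Bui, X. Li and M. Radziwi{\l}{\l}, \emph{A quadratic divisor
problem and moments of the Riemann zeta-function}, J. Eur. Math. Soc. 22 (2020).

\bibitem[BC]{BC} S. Bettin and J. B. Conrey, \emph{Averages of long Dirichlet polynomials},
arXiv:2002.09466.

\bibitem[BM]{BM} V. Blomer and D. Mili\'cevi\'c, \emph{The second moment of twisted modular
$L$-functions}, Geom. Funct. Anal. 25 (2015).

\bibitem[BV]{BV} V. A. Bykovski\u{\i} and A. I. Vinogradov, \emph{Inhomogeneous convolutions},
Zap. Nauchn. Sem. LOMI 160 (1987).

\bibitem[CHN]{CHN} F. \c{C}i\c{c}ek, A. Hamieh and N. Ng, \emph{Mean values of long Dirichlet
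polynomials with divisor coefficients}, arXiv:2309.08057.

\bibitem[CG]{CG} J. B. Conrey and S. M. Gonek, \emph{High moments of the Riemann zeta-function},
Duke Math. J. 107 (2001).

\bibitem[CK]{CK} J. B. Conrey and J. P. Keating, \emph{Moments of zeta and correlations of
divisor-sums: III}, Indag. Math. 26 (2015).

\bibitem[DI]{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of
cusp forms}, Invent. Math. 70 (1982).

\bibitem[Dr]{Dr} S. Drappeau, \emph{Sums of Kloosterman sums in arithmetic progressions, and the error
term in the dispersion method}, Proc. Lond. Math. Soc. 114 (2017).

\bibitem[DPR]{DPR} S. Drappeau, K. Pratt and M. Radziwi{\l}{\l}, \emph{One-level density estimates for
Dirichlet $L$-functions with extended support}, Algebra Number Theory 17 (2023).

\bibitem[DFI]{DFI} W. Duke, J. B. Friedlander and H. Iwaniec, \emph{Equidistribution of roots of a
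quadratic congruence to prime moduli}, Ann. of Math. 141 (1995).

\bibitem[GG]{GG} D. A. Goldston and S. M. Gonek, \emph{Mean value theorems for long Dirichlet polynomials
and tails of Dirichlet series}, Acta Arith. 84 (1998).

\bibitem[GM1]{GM1} L. Grimmelt and J. Merikoski, \emph{Twisted correlations of the divisor function via
discrete averages of $\SL(\R)$ Poincar\'e series}, arXiv:2404.08502.

\bibitem[GM2]{GM2} L. Grimmelt and J. Merikoski, \emph{Weighted averages of $\SL(\R)$ automorphic kernel,
Part I: non-oscillatory functions}, arXiv:2505.00489.

\bibitem[HN]{HN} A. Hamieh and N. Ng, \emph{Mean values of long Dirichlet polynomials with higher divisor
coefficients}, Adv. Math. 410 (2022); numbering as in arXiv:2105.03525.

\bibitem[HL]{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero},
Ann. of Math. 140 (1994).

\bibitem[HY]{HY} C. P. Hughes and M. P. Young, \emph{The twisted fourth moment of the Riemann zeta
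function}, J. Reine Angew. Math. 641 (2010).

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith. 56
(1990).

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[KS]{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg
conjectures}, Appendix 2 to a paper of H. Kim, J. Amer. Math. Soc. 16 (2003).

\bibitem[T1]{T1} B. Topacogullari, \emph{The shifted convolution of divisor functions}, Q. J. Math. 67
(2016).

\bibitem[T2]{T2} B. Topacogullari, \emph{The shifted convolution of generalized divisor functions},
Int. Math. Res. Not. (2018); arXiv:1605.02364.

\bibitem[Wal]{Wal} M. N. Walsh, \emph{Shifted convolutions of divisor functions}, arXiv:2610.40439.

\bibitem[Wat]{Wat} N. Watt, \emph{Kloosterman sums and a mean value for Dirichlet polynomials},
J. Number Theory 53 (1995).

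\end{thebibliography}

\end{document}
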